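# Frequentist Inference for Semi-mechanistic Epidemic Models when Interventions React to Unobserved Infections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Governments and individuals react to an epidemic, including the part of it that never appears in the data. We show when intervention effects can nevertheless be estimated in the semi-mechanistic model. Infections are random and latent, the seeding is unknown, and interventions may depend in any way on past infections and outcomes. Suppose the delay from infection to death is at most $m$ days. From deaths alone we construct confidence sets with finite sample coverage under every such policy. If policy changes are at least $m$ days apart, the sets shrink, up to an iterated logarithm, at the square root rate that is optimal even with observed infections. This spacing is sharp to within one day: if changes may be $m-2$ days apart, then for almost all delay and generating distributions the effect can fail to be identified. We also characterize the models that need no spacing at all. They include chains of compartments and almost all models with two outcome series.

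## 1 Introduction

We study the estimation of intervention effects from the deaths or hospitalizations that an epidemic produces. We work with the semi-mechanistic model of Flaxman et al. (2020) and Bhatt et al. (2020). In it, interventions determine a reproduction number, latent infections follow a renewal equation, and outcomes are a delayed and noisy image of infections.

Bong, Ventura and Wasserman (2023) developed frequentist inference for this model. Their causal graph has arrows from past infections and past deaths to the current intervention. Their theory, however, conditions on the whole intervention path and fits deterministic infections with a fixed form of seeding. Its coverage guarantee is asymptotic and requires infections to stay bounded.

The arrow from infections to interventions is the hardest feature to handle. A lockdown may be ordered because officials see warning signs that the analyst does not see. Latent infections are then unmeasured, time varying confounders, and adjustment for the observed history does not remove them.

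In this paper we analyze the model with all of its arrows, and we assume nothing about how interventions are chosen. We find that the time between policy changes can replace the assumption of no unmeasured confounding. Let $m$ be the longest delay from infection to outcome.

1. We give confidence sets that cover in finite samples under every policy and every seeding. If the realized changes are at least $m$ days apart, the sets shrink at the square root rate, up to an iterated logarithm. One time series suffices, and the epidemic may grow and decline freely (Theorems 3.1 and 4.2).
2. If changes may be $m-2$ days apart, then generically there is no unbiased estimating equation. The information for the effect is zero, and with bounded counts the effect is not identified (Theorem 5.3). With daily changes the loss can persist however long the series is (Theorem 5.4).
3. An explicit algebraic condition is necessary and sufficient for identification under all policies, however quickly they change (Theorem 5.5). Under it, the confidence sets attain the same rate with no spacing.

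**Related Work.** Zhang and Crawford (2025) show how feedback biases associational analyses of epidemics. They, and Bong, Ventura and Wasserman (2024), address this with the methods of Robins (1986), which need all confounders to be observed. Goldwasser, Tibshirani and Bilinski (2026) estimate reproduction numbers by frequentist deconvolution, treating infections as deterministic.

Policies that depend on a hidden state are studied by Tennenholtz, Mannor and Shalit (2019) and Bennett and Kallus (2021). Their methods need proxies that obey conditional independence restrictions. Uehara et al. (2022) use future observations as proxies, as we do, but their policies see only observed variables. Our policies may see everything. Sattar et al. (2025) give finite sample theory for partially observed bilinear systems with randomized inputs.

Closest in spirit are Chamberlain (2022) and Bonhomme, Dano and Graham (2023, 2025), on panel data with unrestricted feedback and time-invariant heterogeneity. We take from Bonhomme, Dano and Graham the principle that identification and information fail when no moment function is robust to feedback. Here the latent variable evolves and responds to treatment. Our contribution is to determine when robust moment functions exist in this setting, and to construct ones with the optimal rate.

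We also borrow from control theory and signal processing. Our spacing is the dwell time of Morse (1996). Definition 2.3 is a form of system invertibility (Sain and Massey, 1969), and the inversion of two coprime filters is due to Miyoshi and Kaneda (1988). Our union bound over scales is standard; see Howard et al. (2021).

**Paper Outline.** Section 2 sets out the model. Section 3 constructs estimating equations and Section 4 turns them into confidence sets. Section 5 contains the impossibility results, Section 6 gives examples and Section 7 discusses limitations. The algorithm and all proofs are in the appendices.

## 2 The Semi-mechanistic Model with Feedback

On days $t=1,\dots,T$ we observe an intervention $A_t\in\mathcal A$ and a vector of $d$ outcomes $Y_t\in[0,\infty)^d$. New infections $I_t\ge0$ are latent. The seeds $I_s$, $s\le0$, vanish outside some finite window and are otherwise arbitrary integrable random variables. An overline denotes a history.

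Let $(\mathcal F_t)$ be a filtration such that $\mathcal F_{t-1}$ contains $\overline I_{t-1}$, $\overline Y_{t-1}$ and $\overline A_t$, and possibly other unobserved variables. The model is

$$
\mathbb E[I_t\mid\mathcal F_{t-1}]=R(A_t)\Lambda_t,\qquad \mathbb E[Y_t\mid\mathcal F_{t-1}]=\mu_t, \tag{1}
$$

where

$$
\Lambda_t=\sum_{k\ge1}g_kI_{t-k},\qquad \mu_t=\sum_{k\ge1}\pi_kI_{t-k}.
$$

The generating distribution $g$ and the delay weights $\pi_k\in[0,\infty)^d$ are known, and the latter include the ascertainment rates. We write $g(z)=\sum g_kz^k$ and $\pi(z)=\sum\pi_kz^k$.

We call the model *strict* if the second equation in (1) also holds given $I_t$, as in Bong et al. (2023). Our positive results do not need this, and all our counterexamples satisfy it.

The *policy* is the conditional law of each $A_t$ given the whole past. It is unknown and unrestricted. We read (1) causally: it continues to hold, with the same seeds, when the policy is replaced.

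The target is the function $R$. In Sections 3 and 4, $\mathcal A$ is finite and $R$ takes values in a known compact set $\mathcal R\subset(0,\infty)$ with maximum $R_{\max}$. A confidence set for $R$ gives one for the parameters of any submodel, such as

$$
R(a)=K\big(1+e^{-(\beta_0+\beta_1a)}\big)^{-1}. \tag{2}
$$

**Definition 2.1.** A day $t\ge2$ is a *change day* if $A_t\ne A_{t-1}$. An intervention path is *$\ell$-spaced* if any two change days are at least $\ell$ days apart.

A single lockdown, imposed at any time, is $\ell$-spaced for every $\ell$.

**Assumption 2.2.** We have $d=1$. For some $m\ge2$, $\pi_k>0$ for $k\le m$, and $\pi_k=g_k=0$ for $k>m$. For each $r\in\mathcal R$, the polynomials $\pi(z)$ and $1-rg(z)$ have no common root.

Bong et al. (2023) also assume finite supports. The root condition excludes at most $m-1$ values of $r$.

**Definition 2.3.** The pair $(g,\pi)$, with supports of any length, is *recoverable* if there are $L\ge0$ and vectors $b_j,c_j\in\mathbb R^d$ such that

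$$
\sum_{j=0}^Lz^{-j}b_j^\top\pi(z)=1,\qquad \sum_{j=0}^Lz^{-j}c_j^\top\pi(z)=g(z).
$$

Equivalently, $I_t=\sum_jb_j^\top\mu_{t+j}$ and $\Lambda_t=\sum_jc_j^\top\mu_{t+j}$ for every infection sequence.

We treat two cases together.

* **Case I.** Assumption 2.2 holds. Put $T'=T-2m$, $\kappa=\pi_m$ and $L=0$. Let $\mathcal E$ be the event that $\overline A_T$ is $m$-spaced.
* **Case II.** The pair $(g,\pi)$ is recoverable. Put $T'=T-L$ and $\kappa=1$. Let $\mathcal E$ be the whole sample space.

The amount of transmission opportunity at level $a$ is measured by

$$
N_a=\sum_{t=1}^{T'}1\{A_t=a\}\Lambda_t .
$$

## 3 Estimation

Fix a candidate $r\in\mathcal R^{\mathcal A}$. If infections were observed we would use the residuals $e_t(r)=I_t-r(A_t)\Lambda_t$. Since they are not, we look for weights $\lambda_t\in\mathbb R^d$ and $q_t\in\mathbb R$ that satisfy the *balance identity*

$$
\sum_{t\ge1}\lambda_t^\top\mu_t=\sum_{t\ge1}q_te_t(r)\quad\text{for every infection sequence.} \tag{3}
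$$

Here $A_t=A_T$ for $t>T$. We say that the weights *close* if $\lambda_t=0$ for $t>T$ and $q_t=0$ for $t>T-L$.

Put $w_t=e_t(R)$ and $v_t=Y_t-\mu_t$. If the weights close, then

$$
\sum_{t=1}^T\lambda_t^\top Y_t=\sum_{t=1}^T\big(q_tw_t+\lambda_t^\top v_t\big)+\sum_{t=1}^Tq_t\{R(A_t)-r(A_t)\}\Lambda_t . \tag{4}
$$

The left side is observable and involves no seeding values. The first sum on the right is a martingale under every policy, provided that *both* $\lambda_t$ and $q_t$ are functions of $\overline A_t$. Meeting this requirement is the main difficulty.

In Case II we can take, for each level $a$,

$$
q_t=1\{A_t=a,\ 1\le t\le T'\},\qquad \lambda_t=\sum_{j=0}^Lq_{t-j}\{b_j-r(a)c_j\}. \tag{5}
$$

In Case I we start from the fact that convolutions commute. For any number $r_0$,

$$
\mu_{t+m}-r_0\sum_{k=1}^mg_k\mu_{t+m-k}=\sum_{k=1}^m\pi_k\,(I_{t+m-k}-r_0\Lambda_{t+m-k}). \tag{6}
$$

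This is a balance identity if the intervention is constant on days $t,\dots,t+m-1$. We cannot simply keep the windows in which it turns out to be constant, because the policy selects those windows by looking at the noise.

Instead we launch a copy of (6) every day. When a change invalidates the unfinished copies, we repair them by altering only present and future weights. The repair involves the unknown reproduction number at the new level. We therefore also launch one heavily weighted copy on each change day, which makes the resulting system of equations diagonally dominant. Appendix A gives the algorithm.

In either case, write $S_a(r)=\sum_{t\le T}\lambda_t^\top Y_t$ for the statistic built for level $a$.

**Parameter identifiability.** The first result uses only the mean equations (1).

**Theorem 3.1.** *In Case I or II, suppose that $\mathbb P(\mathcal E)=1$. Then $\mathbb E S_a(R)=0$ for all $a$, and for every $r\in\mathcal R^{\mathcal A}$,*

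$$
\sum_a|\mathbb E S_a(r)|\ \ge\ \kappa\sum_a\mathbb E[N_a]\,|r(a)-R(a)|.
$$

*Hence $R(a)$ is identified whenever $\mathbb E N_a>0$.*

**Corollary 3.2.** *If in addition $\mathbb EN_a>0$ for every $a$, then the mean outcomes on days $1,\dots,T'$ under any fixed counterfactual intervention path are identified.*

The proofs are in Appendix B.1. Thus scenario predictions need neither a propensity score nor a model for the seeds.

## 4 Finite Sample Confidence Sets

Finite sample inference about means requires some control of the tails.

**Assumption 4.1.** For a known $\varphi\ge1$, and all $\theta\in\mathbb R$ and $\eta\in\mathbb R^d$ with $|\theta|,\|\eta\|_\infty\le1/\varphi$,

$$
\log\mathbb E\big[e^{\theta w_t+\eta^\top v_t}\mid\mathcal F_{t-1}\big]\le\varphi\big\{\theta^2R(A_t)\Lambda_t+\|\eta\|_\infty^2\|\mu_t\|_1\big\}.
$$

This holds with $\varphi=1$ for conditionally independent Poisson or binomial counts. It holds for conditionally independent Negative Binomial counts whose variance to mean ratios are at most $\varphi/4$. The distributions themselves need not be known.

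Let $\gamma=\max_{k\le m}g_k/\pi_k$ in Case I and $\gamma=\max_j\|c_j\|_\infty$ in Case II, so that

$$
\Lambda_t\le\gamma\sum_{j=0}^L\|\mu_{t+j}\|_1. \tag{7}
$$

From the weights that define $S_a(r)$, compute

$$
u_t=\|\lambda_t\|_\infty^2+\gamma R_{\max}\sum_{j=0}^Lq_{t-j}^2,\qquad V=\sum_{t\le T}u_t\|Y_t\|_1,\qquad W=\max_{t\le T}\max(|q_t|,\sqrt{u_t}).
$$

With $\theta_j=2^{-j}/(5\varphi)$, let

$$
\rho_a(r)=\min_{j\ge1:\ 2^j\ge W}\left\{3\varphi\theta_jV+\frac1{\theta_j}\log\frac{2|\mathcal A|\,j(j+1)}{\alpha}\right\}.
$$

Set $\rho_a(r)=\infty$ if the weights do not close. The confidence set is

$$
\mathcal C=\big\{r\in\mathcal R^{\mathcal A}:\ |S_a(r)|\le\rho_a(r)\ \text{for all }a\big\}.
$$

**Theorem 4.2.** *Consider Case I or II under Assumption 4.1. The following hold for every $T$, every policy and every law of the seeds.*

*(a) $\mathbb P(R\in\mathcal C)\ge1-\alpha$.*

*(b) Let $D=\sum_{t\le T}\|Y_t\|_1$ be the total observed count, and let $\zeta=\log(2/\alpha)+\log\log(D+3)$. With probability at least $1-\alpha$, either $\mathcal E$ fails or*

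$$
\sum_aN_a\,|r(a)-R(a)|\le C\big(\sqrt{\varphi D\zeta}+\varphi\zeta\big)\qquad\text{for all }r\in\mathcal C .
$$

*The constant $C$ depends only on $g$, $\pi$, $\mathcal R$, $|\mathcal A|$ and, in Case II, the chosen $b_j,c_j$.*

*Both parts also hold for $n$ independent regions with a common $R$ and their own policies and seeds. In that case $S_a$, $V$, $N_a$ and $D$ are summed over regions, $W$ is the maximum over regions, and closing and $\mathcal E$ are required in every region.*

The proof is in Appendix B.2. Coverage does not require spacing, and (b) requires it only of the realized path, where it can be checked.

If level $a$ accounts for a fixed share of the epidemic, so that $N_a\asymp D$, the error in $R(a)$ is of order $\sqrt{\log\log N_a/N_a}$. Apart from the iterated logarithm, observing the infections would not improve this rate.

**Proposition 4.3.** *Fix a policy and a law for the seeds, and let the counts be conditionally independent Poisson. Let $\nu=\mathbb E\sum_{t\le T}1\{A_t=a\}\Lambda_t>0$. Let $r$ agree with $R$ except that $r(a)=R(a)+\frac12\sqrt{R(a)/\nu}$. Any set computed from $(\overline A_T,\overline I_T,\overline Y_T)$ that has coverage $1-\alpha$ under $r$ contains $r$ with probability at least $3/4-\alpha$ under $R$.*

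**Remark.** *With one outcome series, the ascertainment rate $\pi(1)\le1$ need not be known. Replacing $I_t$ by $\pi(1)I_t$ and normalizing $\pi$ preserves both (1) and Assumption 4.1.*

## 5 Limits of Inference When Interventions Change Quickly

### 5.1 The spacing is sharp

Let $d=1$ and $\mathcal A=\{0,1\}$. Suppose that $g$ and $\pi$ vanish beyond $m$ and that $\pi_1>0$. Let $\mathcal P_\ell(R)$ be the set of laws of $(I_{1-m},\dots,I_T,\overline A_T,\overline Y_T)$ that have integer counts and $\ell$-spaced interventions, and that satisfy the strict model in their natural filtration. Write $P^{\rm obs}$ for the marginal law of $(\overline A_T,\overline Y_T)$.

**Definition 5.1.** A law $P\in\mathcal P_\ell(R)$ has *full support* if there are sets $\mathcal J$ and $\mathcal Y$, with $|\mathcal J|\ge m$ and $|\mathcal Y|\ge2$, such that the following hold. The outcomes lie in $\mathcal Y$ almost surely. Every path with $\ell$-spaced interventions, seeds and infections in $\mathcal J$, and outcomes in $\mathcal Y$ has positive probability.

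Poisson, Negative Binomial and binomial models qualify when the seeds have rich enough support and the policy gives each permitted action positive probability.

For $x\in\mathbb R^m$ and a number $r$, let

$$
M_rx=(r\,g^\top x,\,x_1,\dots,x_{m-1}),\qquad \xi^r_j(x)=\pi^\top M_r^jx .
$$

If $x=(I_{t-1},\dots,I_{t-m})$, then $\xi_j^r(x)$ is the forecast of $Y_{t+j}$ under a constant reproduction number $r$.

**Assumption 5.2.** We have $R(0)\ne R(1)$. For $r=R(0)$ and for $r=R(1)$, the linear forms $g^\top x,\ \xi_0^r(x),\dots,\xi_\ell^r(x)$ are linearly independent.

For $\ell\le m-2$, independence holds for Lebesgue almost every $(g,\pi)$. Indeed, for $\ell=m-2$ the determinant of these forms is a polynomial in $(g,\pi)$. It is nonzero when $g$ and $\pi$ are point masses at $1$ and $m$, since the forms are then $x_1,x_m,\dots,x_2$.

**Theorem 5.3.** *Let $1\le\ell\le m-2$ and let $T$ be arbitrary. Suppose that Assumption 5.2 holds and that $P\in\mathcal P_\ell(R)$ has full support.*

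*(a) Suppose that $P$ has finite support and that $I_t$ has positive conditional variance whenever $\Lambda_t>0$. Then for every $r$ in a neighborhood of $R$ there is $Q\in\mathcal P_\ell(r)$ with $Q^{\rm obs}=P^{\rm obs}$.*

*(b) Suppose that $P=P_R$ for a family $P_r\in\mathcal P_\ell(r)$ that is differentiable in quadratic mean at $R$. Then, with $d_H$ the Hellinger distance,*

$$
\inf_{Q\in\mathcal P_\ell(r)}d_H(P^{\rm obs},Q^{\rm obs})=o(\|r-R\|)\qquad\text{as }r\to R .
$$

The proof is in Appendix B.3. Part (a) says that the effect is not identified. Part (b) covers unbounded counts. It implies that, with $n$ independent regions, no test has asymptotic power above its level against all alternatives at any fixed multiple of $n^{-1/2}$. The alternatives we construct have likelihood ratio uniformly close to one relative to $P_r$, so heavy tails play no role.

### 5.2 A long series need not help

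The neighborhood in Theorem 5.3 may shrink as $T$ grows. The next bound does not. It concerns an intervention that varies daily, such as mobility.

Let $d=1$ and $\mathcal A=\mathbb R$. Use model (2) with $K>1$ and with $\beta_0$ chosen so that $R(0)=1$. Let infections and outcomes be conditionally independent Poisson, and let all $m$ seeds equal a known integer $N$.

**Theorem 5.4.** *Suppose that $g$ and $\pi$ vanish beyond $m$, and that $\pi(z)\not\equiv0$ has a root $z_0$ with $|z_0|>1$ and $g(z_0)\ne1$. There are $c,C>0$, depending only on $g$, $\pi$ and $K$, with the following property. For every $T>m$ there are two sequences of policies such that, as $N\to\infty$:*

*(a) the total variation distance between the observed laws under $\beta_1=c/\sqrt N$ with the first policy, and under $\beta_1=-c/\sqrt N$ with the second, tends to zero;*

*(b) under both laws, $A_{m+1},\dots,A_T$ converge in distribution to centered Gaussian variables with variances in $[1,C]$.*

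So for any fixed $T$ and any fixed number $n$ of regions, the sign of an effect of size $c/\sqrt N$ cannot be determined when $N$ is large. With observed infections the Fisher information for $\beta_1$ would be of order $nN(T-m)$.

The root condition is mild. If $\pi_1,\pi_m>0$, the mean delay equals $1+\sum_i(1-z_i)^{-1}$, where the sum is over the $m-1$ nonzero roots of $\pi$. Since $\operatorname{Re}(1-z)^{-1}\ge1/2$ for $|z|\le1$, some root lies outside the unit disc whenever the mean delay is less than $(m+1)/2$.

### 5.3 The models that need no spacing

**Theorem 5.5.** *Let $g$, $\pi$ and $d$ be arbitrary, and use model (2) with $\mathcal A=\mathbb R$. Consider all laws satisfying (1) in which $A_1$ is not constant and $\Lambda_1>0$. There is a $T$ for which $\beta$ is identified in this class if and only if $(g,\pi)$ is recoverable.*

With observed infections, $\beta$ is identified throughout this class. Recoverability is therefore exactly the condition under which hiding the infections costs no identification.

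## 6 Examples

**A lockdown triggered by hidden infections.** Let $m=2$ and $g_1=1$. Suppose the level moves from $0$ to $1$ on a day $\tau\le T-3$ that is chosen by watching the infections. Appendix A gives

$$
S_0(r)=\sum_{t=1}^{\tau-1}\{Y_{t+2}-r(0)Y_{t+1}\}-\frac{\pi_1\{r(1)-r(0)\}}{\pi_1r(1)+\pi_2}\,Y_{\tau+1}.
$$

At $r=R$ the first sum has mean $\pi_1\{R(1)-R(0)\}\mathbb EI_{\tau-1}$, which depends on the unknown trigger. The last term, which is the repair, has the same mean whatever the trigger is.

**A chain of compartments.** Suppose that infections pass through $L$ stages in order, with geometric durations. The durations have generating functions $G_j(z)=p_jz/\{1-(1-p_j)z\}$. Suppose that infectiousness is constant within each stage and that the outcome occurs at the end of the chain. Then $\pi\propto G_1\cdots G_L$, and $g$ is a mixture of the products $G_1\cdots G_i$.

Each $1/G_j$ is a polynomial in $1/z$, so the pair is recoverable. For these distributions, which arise from linearized SEIR-type models, deaths alone suffice under every policy. In contrast, a single finitely supported $\pi$ is never recoverable unless it is a point mass.

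**Two outcome series.** Suppose that we observe hospitalizations and deaths. Let their delay polynomials $\pi^{(1)},\pi^{(2)}$ have maximal degree $m$ and no common nonzero root, and let $\deg g\le m$. Almost every pair of delay polynomials has no such root.

With $x=1/z$, the polynomials $x^m\pi^{(i)}(1/x)$ are coprime. Hence there are polynomials $B_i$ with $\sum_iB_i(x)x^m\pi^{(i)}(1/x)=1$. Multiplying this identity by $g(1/x)$ gives the second identity of Definition 2.3, because $x^mg(1/x)$ is a polynomial. So two series that each fail on their own can together remove the need for spacing.

## 7 Discussion

In the semi-mechanistic model, confounding by latent infections can be removed without modeling the policy. It is enough that policies stay in force for the length of the delay, or that the outcomes are rich enough in the sense of Definition 2.3. When neither holds, Section 5 shows that precise conclusions can require assumptions about how interventions were chosen.

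Several limitations remain. We have not settled the spacing $\ell=m-1$. Theorem 5.3 fixes $T$, so it does not rule out consistent estimation from one long series under particular policies with shorter spacing.

Theorem 4.2 gives the optimal rate but not the optimal constant. The constant can be large when the linear system in Appendix A is poorly conditioned. The coverage proof applies to any balanced weights that are functions of $\overline A_t$, which leaves room for numerical optimization.

Finally, we assume that (1) is correct with known $g$ and $\pi$. Hidden variables may influence the policy freely, but they may not alter mean transmission directly. As in Bong et al. (2023), this excludes depletion of susceptibles.

## A Appendix: The Launch and Repair Algorithm

We work under Assumption 2.2 and regard $\mu_s$ and $\Lambda_s$ as linear forms in the infections.

**Lemma A.1.** *For $r\in\mathcal R$, the forms $\mu_t,\dots,\mu_{t+m-1}$ and $I_s-r\Lambda_s$, $t\le s\le t+m-2$, are a basis for the linear forms in $I_{t-m},\dots,I_{t+m-2}$. The map from a form to its coordinates is bounded uniformly in $r$ and $t$.*

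*Proof.* There are $2m-1$ forms in $2m-1$ variables. Identify $I_s$ with $z^{t+m-2-s}$ and put $p(z)=\pi(z)/z$. A linear relation reads

$$
U(z)p(z)+U'(z)\{1-rg(z)\}=0,
$$

where $U$ and $U'$ are polynomials and $\deg U'\le m-2$. By coprimality $p$ divides $U'$. Since $\deg p=m-1$, we get $U'=0$ and then $U=0$. The inverse matrix does not depend on $t$ and is continuous on the compact set $\mathcal R$. ∎

Fix $a$ and $r$, and write $r_t=r(A_t)$. Start with all weights equal to zero. For $t=1,\dots,T$, perform the following two steps.

**Repair.** If $t$ is a change day, use Lemma A.1 to write

$$
(r_t-r_{t-1})\sum_{s=t}^{t+m-2}q_s\Lambda_s=\sum_{s=t}^{t+m-1}\lambda_s^*\mu_s+\sum_{s=t}^{t+m-2}q_s^*(I_s-r_t\Lambda_s). \tag{8}
$$

Replace $\lambda$ by $\lambda-\lambda^*$ and $q$ by $q+q^*$.

**Launch.** Let

$$
h_t=1\{A_t=a\}\big(1\{t\le T-2m\}+H\cdot1\{t\text{ is a change day},\ t\le T-m\}\big).
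$$

Add $h_t$ to $\lambda_{t+m}$. For $k=1,\dots,m$, add $-h_tr_tg_k$ to $\lambda_{t+m-k}$ and add $h_t\pi_k$ to $q_{t+m-k}$.

It remains to specify $H$. By Lemma A.1 there is $C_0=C_0(g,\pi,\mathcal R)$ such that $|q_s+q_s^*|\le C_0$ and $|\lambda_s^*|\le C_0$ whenever the inputs to (8) satisfy $0\le q_s\le\pi(1)$. We take $H=C_0/\min_{k\le m}\pi_k$.

## B Appendix: Proofs

### B.1 Lemmas and Proofs for Section 3

Below, $C$ denotes constants of the kind allowed in Theorem 4.2. A superscript shows the level for which the weights were built.

**Lemma B.1.** *In Cases I and II the weights satisfy (3), and for $t\le T$ the pair $(\lambda_t,q_t)$ is a function of $\overline A_t$. On $\mathcal E$ the following also hold.*

*(a) The weights close.*

*(b) For every $s\le T$, we have $\ q_s^{A_s}-\sum_{a\ne A_s}|q_s^a|\ge\kappa\,1\{s\le T'\}$.*

*(c) The pair $(\lambda_s,q_s)$ is bounded by $C$. It is determined by $a$, $r$ and a pattern $\omega_s$, which is a function of $\overline A_s$ with values in a fixed set of size at most $C$.*

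*Proof.* In Case II everything follows from (5). The pattern lists $(A_t,1\{t\le T'\})$ for $s-L\le t\le s$, with a blank for $t\le0$.

Consider Case I. The steps on day $t$ use only $\overline A_t$ and alter only weights with index at least $t$. Hence $(\lambda_t,q_t)$ is a function of $\overline A_t$. We claim that after day $t$ we have $q_s=0$ for $s\ge t+m$, and

$$
\sum_s\lambda_s\mu_s=\sum_{s\le t}q_se_s(r)+\sum_{s>t}q_s(I_s-r_t\Lambda_s).
$$

Suppose this holds after day $t-1$. Replacing $r_{t-1}$ by $r_t$ in the terms with $s\ge t$ leaves a discrepancy equal to the left side of (8), which the repair removes. The launch then adds a multiple of (6). This proves the claim, and $t=T$ gives (3).

Now let the path be $m$-spaced and let $\tau$ be a change day. A launch on day $t$ affects $q_t,\dots,q_{t+m-1}$, and a repair on day $t$ affects $q_t,\dots,q_{t+m-2}$. So the inputs to the repair on day $\tau$ come only from launches on days $\tau-m+1,\dots,\tau-1$. None of these is a change day, and all have level $A_{\tau-1}$. Therefore:

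$(\ast)$ The inputs lie in $[0,\pi(1)]$, and they vanish unless $a=A_{\tau-1}$ and $\tau<T-m$.

All nonzero launches and repairs thus occur by day $T-m$, which proves (a).

The weights on day $s$ are sums of contributions from the steps on days $s-m,\dots,s$. By $(\ast)$ these contributions are bounded. They are determined by $a$, $r$ and the list of $(A_t,1\{t\le T-2m\},1\{t\le T-m\})$ for $s-2m\le t\le s$, again with blanks for $t\le0$. This proves (c).

For (b), let $b=A_s$. First suppose that there is no change day in $[s-m+2,s]$. Then $q_s$ receives contributions only from launches on days with level $b$. Hence $q_s^a=0$ for $a\ne b$, and $q_s^b\ge\pi_m1\{s\le T'\}$.

Otherwise there is exactly one change day $\tau$ in this interval. Put $a'=A_{\tau-1}\ne b$. By $(\ast)$, $q^a_s=0$ for $a\notin\{a',b\}$, and $|q_s^{a'}|\le C_01\{\tau\le T-m\}$. The repair for level $b$ is zero, so

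$$
q_s^b\ge\pi_m1\{s\le T'\}+H\pi_{\tau+m-s}1\{\tau\le T-m\}.
$$

Since $H\pi_{\tau+m-s}\ge C_0$, (b) follows. ∎

Let $B_a(r)$ be the last sum in (4), and let $\sigma_a$ be the sign of $R(a)-r(a)$. By Lemma B.1(b), on $\mathcal E$,

$$
\sum_a\sigma_aB_a(r)\ge\sum_{s\le T}\Lambda_s|R(A_s)-r(A_s)|\Big(q_s^{A_s}-\sum_{a\ne A_s}|q_s^a|\Big)\ge\kappa\sum_aN_a|R(a)-r(a)|. \tag{9}
$$

**Proof of Theorem 3.1.** The weights for day $t$ are bounded and $\mathcal F_{t-1}$-measurable. So (4) gives $\mathbb ES_a(r)=\mathbb EB_a(r)$. Now use $B_a(R)=0$ and take expectations in (9). ∎

**Proof of Corollary 3.2.** Under a fixed intervention path, taking expectations in (1) gives a linear recursion. Its solution is determined by $R$ and by the seed terms $\sum_{s\le0}g_{t-s}\mathbb EI_s$ and $\sum_{s\le0}\pi_{t-s}\mathbb EI_s$. It suffices to identify these terms.

In Case II, $\mathbb EI_t$, $\mathbb E\Lambda_t$ and $\mathbb E\mu_t$ are linear combinations of observed means for $1\le t\le T'$. Subtracting the contributions of $I_1,\dots,I_{t-1}$ gives the seed terms.

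In Case I, let $f$ be a linear form in $I_{1-m},\dots,I_0$. By Lemma A.1 with $t=1$,

$$
f=\sum_s\lambda_s\mu_s-\sum_sq_s\{I_s-R(A_1)\Lambda_s\}.
$$

Starting from these weights, run the repairs with $r=R$ and no launches. On an $m$-spaced path at most one repair is nonzero, and it occurs before day $m$. We obtain bounded weights, functions of $\overline A_s$ and zero beyond day $2m<T$, with $f=\sum\lambda_s\mu_s-\sum q_sw_s$. Hence $\mathbb Ef=\mathbb E\sum\lambda_sY_s$. ∎

### B.2 Proofs for Section 4

Let $x_t\in\mathbb R$ and $\eta_t\in\mathbb R^d$ be $\mathcal F_{t-1}$-measurable, with $|x_t|,\|\eta_t\|_\infty\le1/\varphi$. Iterating Assumption 4.1 gives

$$
\mathbb E\exp\sum_{t\le T}\Big[x_tw_t+\eta_t^\top v_t-\varphi\big\{x_t^2R(A_t)\Lambda_t+\|\eta_t\|_\infty^2\|\mu_t\|_1\big\}\Big]\le1. \tag{10}
$$

For independent regions, (10) holds with the sum running over regions as well. It is the only probabilistic input below, so the same proof covers pooled data.

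**Proof of Theorem 4.2(a).** Take $r=R$. Fix $a$, $j$ and a sign $\sigma$, and write $\theta=\theta_j$. On days with $\max(|q_t|,\sqrt{u_t})\le2^j$, put

$$
x_t=\sigma\theta q_t,\qquad\eta_t=\sigma\theta\lambda_t-3\varphi\theta^2u_t\mathbf 1 .
$$

On the other days put both equal to zero. On the former days $\varphi\theta\sqrt{u_t}\le1/5$. Hence $|x_t|\le1/\varphi$ and

$$
\|\eta_t\|_\infty\le\theta\|\lambda_t\|_\infty+\tfrac35\theta\sqrt{u_t}\le1/\varphi,\qquad\|\eta_t\|_\infty^2\le2\theta^2\|\lambda_t\|_\infty^2+\theta^2u_t .
$$

Suppose that the weights close and $W\le2^j$. By (7),

$$
\sum_tq_t^2R(A_t)\Lambda_t\le\sum_t\big(u_t-\|\lambda_t\|_\infty^2\big)\|\mu_t\|_1 .
$$

So the total subtracted in (10) is at most $3\varphi\theta^2\sum_tu_t\|\mu_t\|_1$. By (4),

$$
\sum_t(x_tw_t+\eta_t^\top v_t)=\sigma\theta S_a(R)-3\varphi\theta^2V+3\varphi\theta^2\sum_tu_t\|\mu_t\|_1 .
$$

The latent terms cancel, and the exponent in (10) is at least $\sigma\theta S_a(R)-3\varphi\theta^2V$.

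Let $\delta_j=\alpha/\{2|\mathcal A|j(j+1)\}$. By Markov's inequality, the event that the weights close, $W\le2^j$ and

$$
\sigma S_a(R)>3\varphi\theta_jV+\theta_j^{-1}\log(1/\delta_j)
$$

has probability at most $\delta_j$. Summing over $a$, $j$ and $\sigma$ gives $\alpha$. ∎

**Proof of Theorem 4.2(b).** Write $\Delta=\sqrt{\varphi D\zeta}+\varphi\zeta$. For fixed $j_0\ge1$ and $C'\ge1$,

$$
\min_{j\ge j_0}\Big\{\varphi\theta_jD+\theta_j^{-1}\log\frac{C'j(j+1)}\alpha\Big\}\le C\Delta. \tag{11}
$$

To see this, take the smallest $j\ge j_0$ with $2^j\ge\sqrt{D/(\varphi\zeta)}$. Then $2^j\le2^{j_0}+2\sqrt{D/(\varphi\zeta)}$, and the logarithm is at most $C\zeta$.

On $\mathcal E$, Lemma B.1 gives $W\le C$ and $V\le CD$. So (11) gives $\rho_a(r)\le C\Delta$ for all $a$ and $r$.

We next bound the martingale term in (4) uniformly in $r$. Taking $x_t=0$ and $\eta_t=-\mathbf 1/(2\varphi)$ in (10) shows that, with probability at least $1-\alpha/2$,

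$$
\sum_{t\le T}\|\mu_t\|_1\le2D+4\varphi\log(2/\alpha). \tag{12}
$$

For each pattern $\omega$ and coordinate $i$, consider the sums

$$
\sum_{t\le T-L}1\{\omega_t=\omega\}w_t\qquad\text{and}\qquad\sum_{t\le T}1\{\omega_t=\omega\}v_{t,i}.
$$

There are at most $C$ of them, and they do not involve $r$. Apply (10) to each with multipliers $\pm\theta_j$, and use (7) and a union bound. With probability at least $1-\alpha/2$, every such sum is bounded in absolute value, for every $j$, by

$$
C\varphi\theta_j\sum_{t\le T}\|\mu_t\|_1+\theta_j^{-1}\log\frac{C'j(j+1)}{\alpha}.
$$

By (11), (12) and $\varphi\theta_j\le1$, each is then at most $C\Delta$.

By Lemma B.1(c), on $\mathcal E$ the martingale term in (4) is a linear combination of these sums with bounded coefficients. It is therefore at most $C\Delta$ in absolute value, simultaneously for all $a$ and $r$. For $r\in\mathcal C$ we conclude that $|B_a(r)|\le C\Delta$, and (9) completes the proof. ∎

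**Proof of Proposition 4.3.** Put $\delta=r(a)-R(a)$. Only the conditional laws of infections on days with $A_t=a$ differ. So the Kullback–Leibler divergence between the complete data laws is

$$
\nu\big\{\delta-R(a)\log(1+\delta/R(a))\big\}\le\frac{\nu\delta^2}{2R(a)}=\frac18 .
$$

By Pinsker's inequality the total variation distance is at most $1/4$. ∎

### B.3 Lemmas and Proofs for Section 5

View $P\in\mathcal P_\ell(R)$ as a tree that reveals the seeds and then $A_1,I_1,Y_1,A_2,\dots$ in order.

An *elementary perturbation* selects one history $h$ of positive probability. It adds a multiple of a finitely supported signed measure $\upsilon$ to the conditional law of the next variable $Z$. We require $\upsilon$ to be supported inside the support of that law and to have total mass zero. If $Z$ is some $I_t$ or $Y_t$ with $t\ge1$, we also require its first moment to be zero.

The score of the perturbation is the bounded function $1_h\,\upsilon(Z)/P(Z\mid h)$. Let $\mathcal S$ be the linear span of these scores.

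The mean equations are linear constraints on the joint probabilities. Hence each $\mathcal P_\ell(r)$ is convex, and $(1+\varepsilon s)P\in\mathcal P_\ell(R)$ for every $s\in\mathcal S$ and all small $|\varepsilon|$.

**Lemma B.2.** *Suppose that Assumption 5.2 holds with $1\le\ell\le m-2$ and that $P$ has full support. If $f(\overline A_T,\overline Y_T)$ is integrable and $\mathbb E[fs]=0$ for all $s\in\mathcal S$, then $f$ is constant.*

*Proof.* Let $\Phi(h)=\mathbb E[f\mid h]$. The hypothesis gives two facts.

(i) $\Phi$ is the same for all values of the seeds, and it does not change when an $A_t$ is revealed.

(ii) As a function of a newly revealed $I_t$ or $Y_t$, $\Phi$ is affine on the conditional support. Its previous value is therefore this affine function evaluated at the conditional mean.

Write $X_t=(I_t,\dots,I_{t-m+1})$. By full support, any admissible observed history occurs together with any $X_t\in\mathcal J^m$. All polynomials below have degree at most $\ell+1<|\mathcal J|$. So an identity between them that holds on $\mathcal J^m$ holds on $\mathbb R^m$.

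*Step 1: a block of constant intervention.* Fix $\overline a_{t-1}$, $\overline y_{t-1}$, a permitted level $b$ for day $t$, and $0\le k\le\min(\ell,T-t)$. Suppose that on all paths with this history and $A_t=b$, we have $A_s=b$ for $t\le s<t+k$ and $f=F(Y_t,\dots,Y_{t+k})$. Write $\xi_i=\xi_i^{R(b)}$.

We prove the following by downward induction on $j=k,\dots,0$. The function $F$ is affine in each of $y_{t+j},\dots,y_{t+k}$ separately, so it extends to real values of these arguments. Moreover, just after $A_{t+j}$ is revealed,

$$
\Phi=F\big(Y_t,\dots,Y_{t+j-1},\,\xi_0(X_{t+j-1}),\dots,\xi_{k-j}(X_{t+j-1})\big). \tag{13}
$$

By the statement for $j+1$, or trivially if $j=k$, the value at the end of day $t+j$ is

$$
F\big(Y_t,\dots,Y_{t+j},\,\xi_0(X_{t+j}),\dots,\xi_{k-j-1}(X_{t+j})\big).
$$

By (ii) this is affine in $Y_{t+j}\in\mathcal Y$ for each $X_{t+j}\in\mathcal J^m$. Being affine amounts to linear relations among triples of values, and each relation is a polynomial identity in $X_{t+j}$. So it holds for all $X_{t+j}\in\mathbb R^m$. The $\xi_i$ are linearly independent and hence jointly take all real values. Thus $F$ is affine in $y_{t+j}$.

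Averaging over $Y_{t+j}$ replaces it by $\xi_0(X_{t+j-1})$. The result is a polynomial in $(I_{t+j},X_{t+j-1})$. By (ii) it is affine in $I_{t+j}$ on the grid, hence identically. If $j=k$ it does not involve $I_{t+j}$ at all. If $j<k$, averaging over $I_{t+j}$ replaces $X_{t+j}$ by $M_{R(b)}X_{t+j-1}$. This proves (13).

*Step 2: comparing the two actions.* Call $\overline a_{t-1}$ *free* if both values of $a_t$ are permitted. The empty history is free. We show by downward induction on $t\le T$ that, on paths beginning with a given free $\overline a_{t-1}$, the function $f$ depends only on $\overline y_t$.

Fix $\overline y_{t-1}$ and consider the branch $A_t=b$. Let $k_b=\ell$ if this makes $t$ a change day, and $k_b=1$ otherwise. If $t+k_b\le T$, the intervention equals $b$ through day $t+k_b-1$ and the history is then free. The induction hypothesis gives $f=F_b(y_t,\dots,y_{t+k_b})$. If $t+k_b>T$, the intervention is determined through day $T$, and the same holds with $k_b$ replaced by $T-t$.

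By Step 1 and (i), for all $x\in\mathcal J^m$ and hence for all $x\in\mathbb R^m$,

$$
F_0\big(\pi^\top x,\xi_1^{R(0)}(x),\dots,\xi_{k_0}^{R(0)}(x)\big)=F_1\big(\pi^\top x,\xi_1^{R(1)}(x),\dots,\xi_{k_1}^{R(1)}(x)\big). \tag{14}
$$

At most one branch is a change, so $\min(k_0,k_1)\le1$. Also

$$
\xi_1^{R(0)}(x)-\xi_1^{R(1)}(x)=\{R(0)-R(1)\}\pi_1\,g^\top x .
$$

By Assumption 5.2, the $1+k_0+k_1$ distinct forms in (14) are linearly independent. Varying them separately shows that $F_0$ and $F_1$ are the same function of their first argument alone. This completes the induction.

Taking $t=1$ gives $f=F(Y_1)$ with $F$ affine. By (i), $F(\pi^\top X_0)$ does not depend on the seeds. Hence $F$ is constant. ∎

**Proof of Theorem 5.3(a).** The observed sample space is finite and $P^{\rm obs}$ charges every point. By Lemma B.2, the map $s\mapsto(sP)^{\rm obs}$ sends $\mathcal S$ onto the signed measures of total mass zero. We can therefore choose $Q^1,\dots,Q^J\in\mathcal P_\ell(R)$, each with the same support as $P$, whose observed laws are the vertices of a full-dimensional simplex with $P^{\rm obs}$ in its interior.

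For $r$ near $R$, multiply each conditional probability $Q^j(I_t=i\mid\text{past})$ with $\Lambda_t>0$ by

$$
1+\frac{\{r(A_t)-R(A_t)\}\Lambda_t\,\{i-R(A_t)\Lambda_t\}}{\operatorname{Var}_{Q^j}(I_t\mid\text{past})}.
$$

Since the support is finite, this defines $Q^j_r\in\mathcal P_\ell(r)$, and $Q_r^j\to Q^j$ as $r\to R$. For $r$ close enough to $R$, the perturbed simplex still contains $P^{\rm obs}$. The corresponding mixture of the $Q^j_r$ is the required law. ∎

**Proof of Theorem 5.3(b).** Let $\dot p=(\dot p_0,\dot p_1)$ be the score of $P_r$ at $R$, and let $O=(\overline A_T,\overline Y_T)$. By Lemma B.2, the set $\{\mathbb E[s\mid O]:s\in\mathcal S\}$ is dense among the mean zero functions in $L^2(P^{\rm obs})$. Given $\delta>0$, choose $s=(s_0,s_1)\in\mathcal S^2$ with

$$
\big\|\mathbb E[\dot p_i+s_i\mid O]\big\|_2\le\delta,\qquad i=0,1 .
$$

Form $Q_r$ by adding to the conditional laws of $P_r$ the finitely many signed measures that define $(r-R)^\top s$. The affected conditional probabilities have positive limits as $r\to R$. So $Q_r\in\mathcal P_\ell(r)$ for $r$ near $R$, and uniformly over paths

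$$
dQ_r/dP_r=1+(r-R)^\top s+o(\|r-R\|).
$$

Hence $Q_r$ is differentiable in quadratic mean at $R$ with score $\dot p+s$.

Differentiability in quadratic mean is inherited by the law of any statistic, whose score is the conditional expectation of the original score (van der Vaart, 1998, Section 25.5.2). Therefore

$$
d_H(P^{\rm obs},Q_r^{\rm obs})\le\{\delta+o(1)\}\|r-R\| .
$$

Since $\delta$ was arbitrary, the claim follows. ∎

**Proof of Theorem 5.4.** We construct a policy whose response to past noise exactly offsets its causal effect on the outcomes. Let $*$ denote convolution. Define

$$
\delta_j=\operatorname{Re}\frac{z_0^{-j}}{1-g(z_0)}\ \ (j\ge-m),\qquad\delta_j=0\ \ (j<-m),\qquad\psi=\delta-g*\delta,\qquad\chi=-\pi*\delta .
$$

Both $\psi$ and $\chi$ vanish for $j<-m$. For $j\ge0$ we have $\chi_j=0$ and $\psi_j=\operatorname{Re}z_0^{-j}$.

Let $\varepsilon>0$ be specified below and put $c=\varepsilon K/(K-1)$. Under $\beta_1=c/\sqrt N$ we have $R(a)=1+\varepsilon a/\sqrt N+O(a^2/N)$. Put $J_t=0$ for $t\le0$, and for $t\ge1$ let

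$$
J_t=\frac{I_t-N}{\sqrt N},\qquad\tilde Y_t=\frac{Y_t-\pi(1)N}{\sqrt N},
$$

$$
\tilde w_t=J_t-(g*J)_t-\varepsilon A_t,\qquad\tilde v_t=\tilde Y_t-(\pi*J)_t .
$$

For $t>m$ let

$$
Z_t=\sum_{j=-m}^{-1}\{\psi_j\tilde w_{t+j}+\chi_j\tilde v_{t+j}/\pi(1)\}.
$$

Let $\Sigma$ be the covariance matrix that $(Z_t)_{m<t\le T}$ would have if the $\tilde w_t\sim\mathcal N(0,1)$ and $\tilde v_t\sim\mathcal N(0,\pi(1))$ were all independent. As $Z$ is a finite moving average, $\|\Sigma\|$ is bounded uniformly in $T$. Fix $\varepsilon$, independent of $T$, with $\varepsilon^2\|\Sigma\|\le1/2$.

The policy draws $U\sim\mathcal N(0,\mathrm{Id}-\varepsilon^2\Sigma)$ in advance and sets

$$
G_t=\varepsilon Z_t+U_t\quad(t>m),\qquad A_t=\sum_{m<s\le t}\psi_{t-s}G_s .
$$

Thus $A_t$ uses only counts from before day $t$.

To pass to the limit, add an independent uniform variable on $(0,1)$ to each recorded count. This loses no information. The joint density of $(G,J,\tilde Y)$ is then the density of $U$ at $G-\varepsilon Z$, multiplied by rescaled Poisson probabilities. The change of variables from $U$ to $G$ is triangular with unit Jacobian.

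By the local limit theorem for the Poisson distribution, this density converges pointwise. Its limit is the density of the linear Gaussian system in which $\tilde w$ and $\tilde v$ have the Gaussian laws above and are independent of $U$. By Scheffé's lemma the convergence holds in total variation.

In the limit the $G_t$ are independent $\mathcal N(0,1)$. Since $\psi_0=1$, we get $1\le\operatorname{Var}A_t\le\sum_{j\ge0}|z_0|^{-2j}$ for $t>m$, which is (b). Moreover, for $s>m$ and $t\ge1$,

$$
\operatorname{Cov}(G_s,\varepsilon A_t+\tilde w_t)=\varepsilon\psi_{t-s},\qquad\operatorname{Cov}(G_s,\tilde v_t)=\varepsilon\chi_{t-s}.
$$

The recursion $J=g*J+\varepsilon A+\tilde w$ now gives $\operatorname{Cov}(G_s,J_t)=\varepsilon\delta_{t-s}$. Hence

$$
\operatorname{Cov}(G_s,\tilde Y_t)=\varepsilon(\pi*\delta+\chi)_{t-s}=0 .
$$

So in the limit $A$ is symmetric and independent of $\tilde Y$. The total variation distance between the laws of $(A,Y)$ and $(-A,Y)$ therefore tends to zero. Finally, $(-A,I,Y)$ follows the model with parameter $-\beta_1$ and the reflected policy. This proves (a). ∎

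**Proof of Theorem 5.5.** Suppose that the pair is recoverable and take $T=L+1$. Then

$$
\mathbb E\Big[\sum_jb_j^\top Y_{1+j}\,\Big|\,A_1\Big]=R(A_1)\,\mathbb E[\Lambda_1\mid A_1],\qquad\mathbb E\Big[\sum_jc_j^\top Y_{1+j}\,\Big|\,A_1\Big]=\mathbb E[\Lambda_1\mid A_1]>0 .
$$

The ratio identifies $R(A_1)$. Since $A_1$ is not constant, it identifies $\beta$.

Conversely, suppose that the pair is not recoverable and fix $T$. Write $\mu_t(\delta)$ and $\Lambda_t(\delta)$ for the forms evaluated at a finitely supported sequence $\delta$. At least one of the forms $\delta_1$ and $\Lambda_1(\delta)$ is not in the span of the coordinates of $\mu_1,\dots,\mu_T$. So there is a finitely supported $\delta$ with

$$
\mu_1(\delta)=\dots=\mu_T(\delta)=0,\qquad(\delta_1,\Lambda_1(\delta))\ne(0,0).
$$

Choose $r_0\in(0,K)$ with $\delta_1\ne r_0\Lambda_1(\delta)$, and choose $\beta_0$ so that $R(0)=r_0$. Let $i$ solve $i_t=r_0\Lambda_t(i)$ for $1\le t\le T$. Take its seeds to be positive on a window long enough to contain the nonpositive part of the support of $\delta$ and to make every $i_t$ positive.

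For small $\varepsilon>0$, the sequence $i'=i+\varepsilon\delta$ is nonnegative through day $T$, and $i'_t/\Lambda_t(i')\in(0,K)$. This ratio equals $R(a_t)$ under the parameter $(\beta_0,1)$ for a unique $a_t$, and $a_1\ne0$.

Toss a fair coin. Set $A_t=a_t$ for all $t$ on heads, and $A_t=0$ for all $t$ on tails. Draw the outcomes as independent Poisson variables with means $\mu_t(i)=\mu_t(i')$. If $I=i$ always, the strict model holds with $\beta=(\beta_0,0)$. If instead $I=i'$ on heads and $I=i$ on tails, it holds with $\beta=(\beta_0,1)$. The two observed laws coincide. ∎
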